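\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\newcommand\EE{\mathcal E}
\newcommand\II{\mathcal I}
\newcommand\KK{\mathcal K}
\newcommand\R{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\DeclareMathOperator\Sol{Sol}
\DeclareMathOperator\Gr{Gr}

\title[Orbit reduction without invariant coframes]
{Orbit reduction of exterior differential systems without invariant coframes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Itskov's orbit reduction theorem: at high enough
order, the reduction of an exterior differential system by a Lie group of
symmetries commutes with prolongation, and the solutions of the reduced system
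correspond bijectively to the orbits of regular solutions.

The proof compares ideals by restricting them to the contact distribution. It
uses no differential invariants, moving frames or syzygies. It lowers the bound
on the order by one, and determines exactly the points over which the two
operations commute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

This paper gives a new proof of the orbit reduction theorem of V.~Itskov
\cite[Theorems 1 and 2]{I}.

Let a Lie group $G$ act by symmetries of an exterior differential system
(EDS) \cite{BCG}. It then acts on every prolongation, and each orbit space
carries a reduced system. The theorem says that from some order on the reduced
systems are prolongations of one another (Theorem~\ref{t1} below), and that
their solutions classify the regular solutions of the original system modulo
$G$ (Theorem~\ref{t2}). The applications in \cite{I} to characteristic
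cohomology and to variational problems are not treated here.

The proof in \cite{I} begins with a horizontal coframe of differential
invariants. It constructs invariant contact forms by a moving frame, shows that
the reduced ideal is generated by $1$-forms, and uses Tresse's theorem to
present the reduced system by syzygies. The two prolongations are then computed
in coordinates. We replace these steps by linear algebra. Whether a form
belongs to a contact ideal depends only on its restriction to the contact
distribution, and at a regular point the projection to the orbit space is
injective on that distribution. Applied at order $r$, this matches the integral
planes of the two systems. Applied at order $r+1$, it matches the prolonged
ideals.

The closest later work is that of I.~Anderson and M.~Fels
\cite{AF1,AF2,AF3}; see \cite[\S2]{AF4} for a summary. The injectivity just
mentioned is their transversality condition. Using adapted coframes and
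semi-basic generators, they show that a system of constant rank is an
integrable extension of its quotient by a transverse action. This gives the
reconstruction of solutions. They also show that the quotient of a Pfaffian
system is Pfaffian if the action is transverse to the derived system. Our
Lemma~\ref{key} is a pointwise counterpart of the first result, and the flat
connection in Section~\ref{s-sol} is that of \cite[Remark 5.4]{I}. The
simplification is that this pointwise statement suffices for both theorems. No
generators of the reduced ideal are constructed, and no derived system is
needed. None of the results just mentioned is used below.

\section{Reduced systems and their solutions.}

\subsection{Preliminaries: contact ideals and prolongation.}
All objects are smooth, and $k\ge1$ is fixed. As in \cite{I}, an EDS
$\EE=(M,\II)$ is given by homogeneous ideals
$\II_x\subset\bigwedge T_x^*M$, zero in degree $0$, whose smooth sections are
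closed under $d$. We drop the base point from the notation. An \emph{integral
plane} is a $k$-dimensional subspace of a tangent space on which $\II$
vanishes. A \emph{solution} is an immersion $f:\Sigma\to M$ of a connected
$k$-manifold that pulls back every smooth section of $\II$ to zero.

Let $\pi:N\to L$ be a fibre subbundle of the Grassmann bundle $\Gr_k(TL)$.
Write $E_z\subset T_{\pi(z)}L$ for the point $z\in N$ viewed as a plane. The
\emph{contact distribution} of $N$ is $C_z=\pi_*^{-1}E_z$, and a \emph{contact
form} is a $1$-form vanishing on $C$. The \emph{contact ideal} $\KK$ is
generated at each point by the contact forms and their differentials. By the
Leibniz rule, it is enough to take any family of $1$-forms whose common kernel
is $C$, with their differentials. The kernel of the restriction
$\bigwedge T_z^*N\to\bigwedge C_z^*$ is generated by contact forms, so
\begin{equation}\label{test}
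\omega\in\KK\quad\Longleftrightarrow\quad \omega|_{C_z}\in\KK|_{C_z}.
\end{equation}

The prolongations $\EE_r=(M_r,\II_r)$ of $\EE_0=\EE$ are defined inductively:
$M_{r+1}$ consists of the integral planes of $\EE_r$, and $\II_{r+1}$ is its
contact ideal. For $r\ge1$ one keeps, as usual, only the planes transverse to
the fibres of $M_r\to M_{r-1}$ (compare \cite[Example 2.3]{I}). As in \cite{I},
all the projections $\pi:M_{r+1}\to M_r$ are assumed to be fibre bundles.

\subsection{Reduction and prolongation.}
Let a Lie group $G$ act on $M$ and preserve $\II$.

\medskip\noindent
\textbf{Standing assumption.} For some $s\ge0$, after a closed invariant null
set is deleted from $M_s$ and its preimages from the higher $M_r$, the action
on $M_s$ is free and has a quotient manifold. That is, $M_s\to M_s/G$ is a
principal bundle.
\medskip

This is the hypothesis of \cite{I}, except that we do not require infinite
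type. The preimage in $M_r$ of a local cross-section in $M_s$ is again a
cross-section. So $p:M_r\to\bar M_r=M_r/G$ is a principal bundle for every
$r\ge s$, and $\pi$ induces maps $\bar\pi:\bar M_{r+1}\to\bar M_r$. The
\emph{reduced system} is $\bar\EE_r=(\bar M_r,\bar\II_r)$, where at each point
\[
\bar\II_r=\{\bar\omega:\ p^*\bar\omega\in\II_r\}.
\]
For $r>s$, its prolongation $(\bar\EE_r)^{(1)}$ consists of its integral planes
transverse to the fibres of $\bar\pi$, with the contact ideal. (If a closed
invariant set of planes has been discarded to make $M_{r+1}$ a bundle, as
\cite{I} allows, their images are discarded too.)

\begin{dfn}
Let $r>s$. A point $z\in M_r$ is \emph{regular} if the plane
$E_z\subset TM_{r-1}$ contains no nonzero vector tangent to the orbit, that is,
if $p_*$ is injective on $E_z$. The regular points form an open invariant set
$R_r$. Put $\bar R_r=R_r/G$.
\end{dfn}

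\begin{maintheorem}\label{t1}
Let $r>s$. Over $\bar R_r$, the map $P\mapsto p_*P$ induces an isomorphism
\[
\bar\EE_{r+1}\simeq(\bar\EE_r)^{(1)}.
\]
Over the complement of $\bar R_r$, the right-hand side has no points.
\end{maintheorem}

The proof is in Section~\ref{s-prol}.

\subsection{The moduli space of solutions.}
A solution $f$ of $\EE_r$ is \emph{regular} if it is transverse to the orbits,
that is, if $p\circ f$ is an immersion. Thus a solution of $\EE$ is regular at
order $r-1\ge s$ exactly when its $r$-th prolongation lies in $R_r$. In the set
$\Sol$ of solutions of a system we identify those that differ by a
reparametrization or a covering of the domain. So domains may be taken simply
connected.

\begin{maintheorem}\label{t2}
Let $r>s$. Every solution of $\EE_r$ in $R_r$ is regular and projects to a
solution of $\bar\EE_r$. Conversely, over any solution
$\bar f:\Sigma\to\bar R_r$ of $\bar\EE_r$, the maximal solutions of $\EE_r$ are
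coverings of $\Sigma$ and form a single $G$-orbit. The map $f\mapsto p\circ f$
induces a bijection
\[
\Sol(\EE_r|_{R_r})/G\;\simeq\;\Sol(\bar\EE_r|_{\bar R_r}).
\]
\end{maintheorem}

Here solutions over $\bar f$ are taken in the bundle
$\Sigma\times_{\bar R_r}R_r$, which is $p^{-1}(\bar S)$ when $\bar f$ is the
inclusion of a submanifold $\bar S$. The proof is in Section~\ref{s-sol}.

\subsection{The size of the regular set.}
The statements in \cite{I} do not mention $R_r$. Their proofs, however, are
carried out where there are invariants $y^1,\dots,y^k$, of some order
$r_{\rm cf}$, whose differentials form a basis modulo contact forms
\cite[Lemma 3.1]{I}. They require $r\ge\max(s,r_{\rm cf})+2$. At any such point
$z$ of order $r\ge\max(s,r_{\rm cf})+1$ the forms $p^*dy^i$ are independent on
$E_z$, so $z$ is regular. Theorems~\ref{t1} and~\ref{t2} therefore contain
Itskov's theorems, and apply one order earlier.

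The restriction to regular points cannot be dropped from either theorem
(Examples~\ref{ex-line} and~\ref{ex-empty}). The next proposition says exactly
when it removes only a null set. It takes the place of \cite[Lemma 3.1]{I},
whose proof is omitted there, and it is not used in proving the two theorems.

\begin{prop}\label{generic}
For $t>s$ consider the following condition.
\begin{itemize}
\item[$(*)$] For all $r\ge t$ and almost all $z\in M_r$, no nonzero vector
tangent to the orbit at $z$ lies in every plane $P\in M_{r+1}$ over $z$.
\end{itemize}
If $(*)$ holds, then $M_r\setminus R_r$ is a closed null set for all
$r\ge t+k$. Conversely, if $M_t\setminus R_t$ is null, then $(*)$ holds. For
the jet spaces $M_r=J^r_kM$ with $\dim M>k$, it holds with $t=s+1$.
\end{prop}

The proof is in Section~\ref{s-reg}.

\section{Integral planes of the reduced system.}

Let $r>s$, and let $C$ be the contact distribution of $M_r$. For $\xi$ in the
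Lie algebra $\g$ of $G$, write $\xi(z)$ for the value at $z$ of the
corresponding vector field. These vectors make up $\ker p_*$.

\begin{lemma}\label{key}
Every integral plane of $\bar\EE_r$ at $p(z)$ lies in $p_*C_z$. If $z$ is
regular, then $p_*$ is injective on $C_z$, and $P\mapsto p_*P$ is a bijection
from the integral planes at $z$ to those at $p(z)$.
\end{lemma}

\begin{proof}
A covector vanishing on $p_*C_z$ pulls back to one vanishing on $C_z$, so it
lies in $\bar\II_r$. This proves the first claim.

Let $z$ be regular. If $\xi(z)\in C_z$, then $\xi(\pi z)\in E_z$. Hence
$\xi(\pi z)=0$, and $\xi=0$ by freeness. So $p_*$ is injective on $C_z$.
Dually, the map
\begin{equation}\label{onto}
\textstyle\bigwedge T^*_{p(z)}\bar M_r\longrightarrow\bigwedge C_z^*,
\qquad \bar\omega\longmapsto(p^*\bar\omega)|_{C_z},
\end{equation}
is onto. By \eqref{test}, $\bar\II_r$ is the preimage of $\II_r|_{C_z}$ under
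this map, and therefore
\[
(p^*\bar\II_r)|_{C_z}=\II_r|_{C_z}.
\]
Thus a plane $P\subset C_z$ is integral if and only if $p_*P$ is. Since all
integral planes lie in $C_z$ and $p_*C_z$ respectively, we are done.
\end{proof}

\begin{rmk}\label{smooth}
Along a local cross-section in $R_r$, the map \eqref{onto} is a surjection of
vector bundles. So the restriction to $C$ of a smooth section of $\II_r$ has a
smooth lift, with any prescribed lift at one point, and by \eqref{test} this
lift is a section of $\bar\II_r$. Hence over $\bar R_r$ every element of
$\bar\II_r$ is the value of a smooth section. The solutions in $\bar R_r$, like
those in $R_r$, are therefore just the immersions whose tangent planes are
integral.
\end{rmk}

\section{The prolonged ideal and the proof of Theorem~\ref{t1}.}\label{s-prol}

\noindent\textbf{The manifolds.}
We have $\bar\pi_*p_*=p_*\pi_*$ and $\pi_*C_z=E_z$. If $z$ is not regular,
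then by Lemma~\ref{key} the map $\bar\pi_*$ sends every integral plane at
$p(z)$ into $p_*E_z$, which has dimension less than $k$. So none of these
planes is transverse to the fibres of $\bar\pi$. This is the last claim of the
theorem.

If $z$ is regular, then $p_*$ is injective on both $C_z$ and $E_z$. So a plane
$P\subset C_z$ is transverse to the fibres of $\pi$ if and only if $p_*P$ is
transverse to those of $\bar\pi$. Let $N=\pi^{-1}(R_r)\subset M_{r+1}$, let
$\bar N$ be the underlying set of $(\bar\EE_r)^{(1)}$, and put $q(P)=p_*P$. By
Lemma~\ref{key},
\begin{equation}\label{product}
(\pi,q):N\longrightarrow R_r\times_{\bar R_r}\bar N
\end{equation}
is a bijection. It is the restriction of the diffeomorphism
$\Gr_k(C)\to R_r\times_{\bar R_r}\Gr_k(p_*C)$ over $R_r$, whose target is a
principal $G$-bundle over $\Gr_k(p_*C)$. Since $N$ is an invariant submanifold,
$\bar N$ is a manifold fibred over $\bar R_r$, and $q$ identifies $N/G$ with
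$\bar N$.

\medskip\noindent\textbf{The ideals.}
Let $D$ and $\bar D$ be the contact distributions of $N$ and $\bar N$, and let
$\KK$ be the contact ideal of $\bar N$. Fix $P\in N$ over $z$. By
\eqref{product}, a tangent vector at $P$ is a pair of vectors $v\in T_zR_r$ and
$w\in T_{q(P)}\bar N$ with the same image in $T\bar R_r$. For such a pair,
$w\in\bar D$ means $p_*v\in p_*P$. As $p_*$ is injective on $C_z\supset P$,
\[
(v,w)\in D\quad\Longleftrightarrow\quad v\in P
\quad\Longleftrightarrow\quad v\in C_z\ \text{ and }\ w\in\bar D.
\]
This has two consequences. First, $q_*:D_P\to\bar D_{q(P)}$ is an isomorphism,
because each $w\in\bar D$ is paired with exactly one $v\in P$. Second, $D$ is
the common kernel of the contact forms pulled back from $R_r$ and from
$\bar N$. So $\II_{r+1}$ is generated by $\pi^*\II_r$ and $q^*\KK$.

But $\pi^*\II_r$ vanishes on $D_P$, because $\pi_*D_P=P$ is an integral plane.
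Hence the isomorphism $q_*$ identifies $\II_{r+1}|_{D_P}$ with
$\KK|_{\bar D_{q(P)}}$. Applying \eqref{test} on $N$ and on $\bar N$ gives
\[
q^*\bar\omega\in\II_{r+1}\quad\Longleftrightarrow\quad\bar\omega\in\KK .
\]
That is, $\bar\II_{r+1}=\KK$. \qed

\begin{rmk}
Two ingredients of the proof in \cite{I} now follow from the theorem. Over
$\bar R_r$ the ideal $\bar\II_{r+1}$ is a contact ideal, so it is generated by
$1$-forms and their differentials. Also $\bar M_{r+1}$ embeds there in
$\Gr_k(T\bar M_r)$. So the invariants of order $r+1$ are locally functions of
those of order $r$ and their first total derivatives, which is the form of
Tresse's theorem used in \cite{I}.
\end{rmk}

\begin{ex}
Let $\R^3$ act by translations on surfaces $u(x^1,x^2)$, as in
\cite[Example 2.5]{I}. Then $R_1$ is empty, and $R_2$ is given by
$u_{11}u_{22}\ne u_{12}^2$. The bound in \cite{I} gives commutation for
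$r\ge3$. By Theorem~\ref{t1} it holds for $r\ge2$ and fails for $r=1$.
\end{ex}

\section{Lifting solutions and the proof of Theorem~\ref{t2}.}\label{s-sol}

By Lemma~\ref{key}, if $f$ is a solution in $R_r$, then $p\circ f$ is an
immersion with integral tangent planes. This proves the first claim.

Conversely, let $\bar f:\Sigma\to\bar R_r$ be a solution. Consider the
principal bundle $B=\Sigma\times_{\bar R_r}R_r$ over $\Sigma$, with its
immersion $i:B\to R_r$. Let $H\subset TB$ be the common kernel of the forms
$i^*\theta$, where $\theta$ runs over the contact forms. At $(x,z)\in B$ we
have
\[
i_*H=C_z\cap p_*^{-1}(\bar f_*T_x\Sigma).
\]
By Lemma~\ref{key} and Remark~\ref{smooth}, this is an integral plane
projecting isomorphically onto $\bar f_*T_x\Sigma$. So $H$ is a $G$-invariant
distribution complementary to the fibres, and every $d(i^*\theta)$ vanishes on
it. By the Frobenius theorem $H$ is integrable. Its leaves are the maximal
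solutions over $\bar f$.

Every point of $\Sigma$ has a connected neighbourhood $U$ with a section
tangent to $H$, and the $G$-translates of this section partition $B|_U$. Since
$\Sigma$ is connected, each leaf is a covering of $\Sigma$. In particular any
two leaves meet the same fibre, so one is a translate of the other.

If $\Sigma$ is simply connected, the leaves are graphs of sections. Then
$\bar f=p\circ f$ for a solution $f$ that is unique up to $G$. This is the
asserted bijection. \qed

\begin{ex}\label{ex-line}
Let $\R$ act on curves $u(x)$ by translating $x$. In the coordinates
$u=u_0,u_1,\dots,u_r$ on $\bar M_r$, the complement of $\bar R_r$ is the line
$\ell=\{u_1=\dots=u_r=0\}$. A smooth section $\sum a_j\,du_j$ of $\bar\II_r$
satisfies $\sum_{j<r}a_ju_{j+1}=0$, and differentiating in $u_1$ gives $a_0=0$
on $\ell$. So $\ell$ is a solution. It has no lift, since $du=u_1\,dx=0$ on any
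solution over $\ell$. Thus the nonregular points must be deleted at every
order.

The same action shows why lifts are taken to be whole leaves, as they are in
the proof in \cite{I}. Arcs of $u=\sin x$ over intervals of lengths $3\pi$ and
$5\pi$ are not congruent, yet they project onto the same closed curve. See
\cite{GK} for subtler examples of this kind.
\end{ex}

\section{Regular points and the proof of Proposition~\ref{generic}.}\label{s-reg}

For $z\in M_r$ with $r>s$, put
\[
\h(z)=\{\xi\in\g:\xi(\pi z)\in E_z\}=\{\xi\in\g:\xi(z)\in C_z\}.
\]
By freeness $\dim\h(z)\le k$, and $z$ is regular if and only if $\h(z)=0$. If
$P\in M_{r+1}$ lies over $z$, then $\h(P)=\{\xi:\xi(z)\in P\}\subset\h(z)$. So
all points over a regular point are regular, and the planes over it contain no
nonzero vector tangent to the orbit. This proves the converse statement.

Now assume $(*)$. The integral planes at $z$ transverse to the fibre are the
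images of those linear right inverses $\sigma:E_z\to C_z$ of $\pi_*$ for which
$\sigma^*d\theta=0$ for all contact forms $\theta$. These equations are affine
in $\sigma$, because $\theta$, and hence $d\theta$, pulls back to zero on the
fibres of $\pi$. So the fibre of $M_{r+1}$ over $z$ is open in an affine space.

Let $r\ge t$ and $0\ne\xi\in\h(z)$. The condition $\xi\in\h(P)$ is the affine
equation $\sigma(\xi(\pi z))=\xi(z)$. For $z$ outside the null set in $(*)$,
this equation does not hold identically. Hence $\dim\h(P)<\dim\h(z)$ for almost
every $P$ over $z$. The function $\dim\h$ is upper semicontinuous, so Fubini's
theorem applies. It gives, inductively, $\dim\h\le\max(k-j,0)$ almost
everywhere on $M_{t+j}$. This proves the first statement.

Finally, on $J^r_kM$ the planes are spanned by the total derivatives
\[
D_i=\partial_{x^i}+\sum_{\alpha,\,|J|\le r}u^\alpha_{Ji}\,\partial_{u^\alpha_J}.
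\]
A vector $\sum a^iD_i$ with $a^j\ne0$ changes when the coordinate
$u^1_{j\cdots j}$ of order $r+1$ is varied, while its components $a^i$ stay
fixed. So no nonzero vector lies in all the planes over a point, and $(*)$
holds with $t=s+1$. \qed

\begin{ex}\label{ex-empty}
Infinite type alone does not imply $(*)$. Take $M=\R^3$ with coordinates
$(x,y,u)$, the ideal generated by $dx\wedge du$, and $k=2$. Let $G=\R$
translate $y$. Then $M_r=J^r_1\R^2\times\R$, so the system has infinite type,
and the standing assumption holds with $s=0$. Every plane $E_z$ contains
$\partial_y$, so there are no regular points. Accordingly
$(\bar\EE_r)^{(1)}$ is empty for all $r\ge1$, whereas
$\bar M_{r+1}=J_1^{r+1}\R^2$. For a general EDS, the existence of the
invariants $y^i$ in \cite{I} must therefore be read as a hypothesis.
\end{ex}

\end{document}
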